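\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LT}{\mathbb{L}^{\beta,2}}
\newcommand{\LE}{\mathbb{L}^{\beta,E}}
\newcommand{\LF}{\mathbb{L}^{f,E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\langle\!\langle}
\newcommand{\rb}{\rangle\!\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the Trotter-type approximation\\ of infinite rate mutually catalytic branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klenke and Oeler [\emph{Ann.\ Probab.} \textbf{38} (2010) 479--497] proved that a scheme which alternates deterministic migration with resampling from the harmonic measure of a quadrant converges, in the Skorohod topology, to the infinite rate mutually catalytic branching process. Their argument rests on $p$th moment estimates for the harmonic measure, on the exact marginal laws of the scheme and on a correlation inequality.

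We give a short proof of their theorem, under the same assumptions, that needs none of these. A single variance bound for bounded harmonic functions of the scheme yields both tightness and the identification of the limit. For tightness, the bound is applied to a conformal map of the quadrant onto the unit disc.
\end{abstract}

\section{Introduction and main result}

\subsection{Background and motivation}

The mutually catalytic branching model of Dawson and Perkins \cite{DP} describes two types of mass on a countable set $S$. Both types migrate according to a matrix $\cA$, and each branches at a rate proportional to the local mass of the other:
\[
dY_{j,t}(k)=(\cA Y_{j,t})(k)\,dt+\sqrt{\gamma Y_{1,t}(k)Y_{2,t}(k)}\,dW_{j,t}(k),\qquad k\in S,\ j=1,2,
\]
with independent Brownian motions $W_j(k)$. Klenke and Mytnik \cite{KM1,KM2} constructed the limit $X$ as $\gamma\to\infty$ and characterized it by a martingale problem. In this limit, no site carries both types at once.

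Building on the thesis \cite{Oe}, Klenke and Oeler \cite{KO} obtained $X$ from a Trotter-type scheme $X^\eps$. The masses migrate for a time $\eps$. Then the pair of masses at each site is replaced by the point at which a planar Brownian motion started from this pair leaves the quadrant, and the cycle begins again.

The exit distribution has infinite variance, which is an obstacle both to tightness and to passing to the limit in the martingale problem. In \cite{KO}, it is overcome with moments of order $p\in(1,2)$. This requires tail estimates for the exit time, the Burkholder--Davis--Gundy inequality, the exact marginal laws of $X^\eps$ and a negative correlation inequality for the two types. D\"oring and Mytnik \cite[Section 3.3]{DM} sketch an extension to correlated noises, again based on moment estimates for the exit distribution.

We avoid the obstacle by a change of coordinates. Let $\varphi$ map the quadrant conformally onto the unit disc. Since $\varphi$ is harmonic, $\varphi(X^\eps_t(k))$ is a martingale up to a drift that is controlled by first moments. After each resampling, it lies on the unit circle. Now, a martingale in the closed unit disc that starts on the circle cannot move, because its second moment has no room to grow. A quantitative form of this remark, Lemma~\ref{L:var}, gives tightness. Applied to the functions in the martingale problem, the same lemma gives the uniform integrability needed to identify the limit.

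The general plan (Aldous's criterion, identification of limit points, and the uniqueness theorem of \cite{KM2}) is that of \cite{KO}. The martingale property of the scheme is also due to \cite{KO}, and our first moment bound is a variant of Proposition~3.1 and Lemma~4.4 there; both are proved afresh below. The function $H$ in the martingale problem goes back to Mytnik \cite{My}. Conformal maps have been used before to compute the exit distribution; see \cite[Section 1.3]{KM2}. Controlling the increments of $f(X)$ by means of $f$ and its square is a classical device; see the proof of \cite[Theorem 3.9.4]{EK}. What appears to be new is the choice of an injective harmonic function whose modulus is constant on the boundary, and the resulting removal of all higher moment estimates for the masses.

\subsection{The infinite rate branching process}

We work in the setting of \cite{KO}. The matrix $\cA$ on $S$ is assumed to satisfy
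\[
\cA(k,l)\ge0\quad\text{for }k\ne l,\qquad \sup_{k\in S}\sum_{l\in S}\bigl(|\cA(k,l)|+|\cA(l,k)|\bigr)<\infty .
\]
Fix any summable $\beta\in(0,\infty)^S$ and any $\lambda\ge1$ such that
\begin{equation}\label{E:beta}
\sum_{l\in S}\beta(l)\bigl(|\cA(k,l)|+|\cA(l,k)|\bigr)\le\lambda\beta(k)\qquad\text{for all }k\in S.
\end{equation}
(Such a pair exists by \cite[Lemma IX.1.6]{Li}.) For $z\in(\mathbb{R}^2)^S$, put
\[
\|z\|:=\sum_{k\in S}\beta(k)\bigl(|z_1(k)|+|z_2(k)|\bigr).
\]
Write $E:=[0,\infty)^2\setminus(0,\infty)^2$ for the boundary of the quadrant. The state spaces
\[
\LT:=\{z\in([0,\infty)^2)^S:\|z\|<\infty\}\qquad\text{and}\qquad \LE:=\LT\cap E^S
\]
are closed subsets of the separable Banach space $\{z:\|z\|<\infty\}$. Let $\LF$ be the set of finitely supported elements of $E^S$.

By \eqref{E:beta}, the matrix $\cA$, acting on each type separately, is an operator of norm at most $\lambda$ on this Banach space. Hence $\cS_t:=e^{t\cA}$ is defined for all real $t$, and
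\begin{equation}\label{E:flow}
\|\cS_tz-z\|\le(e^{\lambda|t|}-1)\|z\|.
\end{equation}
The term $l=k$ in \eqref{E:beta} shows that $\cA+\lambda I$ has nonnegative entries. Therefore, coordinatewise,
\begin{equation}\label{E:pos}
\cS_tz=e^{-\lambda t}e^{t(\cA+\lambda I)}z\ge e^{-\lambda t}z\qquad\text{for }t\ge0,\ z\in\LT.
\end{equation}

For $w,v\in\mathbb{R}^2$, let $w\diamond v:=-(w_1+w_2)(v_1+v_2)+i(w_1-w_2)(v_1-v_2)$, where $i=\sqrt{-1}$. For $z\in(\mathbb{R}^2)^S$ and $y\in\LF$, let
\[
\lb z,y\rb:=\sum_{k\in S}z(k)\diamond y(k)\qquad\text{and}\qquad H(z,y):=\exp(\lb z,y\rb).
\]
The limit process is defined by the following result of Klenke and Mytnik \cite[Theorem 1.1(a)]{KM2}.

\setcounter{theorem}{-1}
\begin{theorem}\label{T0}
Let $x\in\LE$. Up to equality in law, there is exactly one process $X$ with paths in the Skorohod space $D([0,\infty);\LE)$ and with $X_0=x$ such that
\begin{equation}\label{MP}
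H(X_t,y)-H(x,y)-\int_0^t\lb\cA X_s,y\rb\,H(X_s,y)\,ds,\qquad t\ge0,\tag{MP}
\end{equation}
is a martingale for every $y\in\LF$.
\end{theorem}

As in \cite{KO}, only the uniqueness assertion is used, and only in the last step of the proof. It is the one result about the model that we quote.

\subsection{The main result}

For $w\in[0,\infty)^2$, let $B$ be a planar Brownian motion started at $w$, let $\zeta<\infty$ be its first entrance time into $E$, and let $Q_w$ be the law of $B_\zeta$. For $z\in\LT$, put $\mathbf{Q}(z,\cdot):=\bigotimes_{k\in S}Q_{z(k)}$. This measure is carried by $\LE$; see Lemma~\ref{L:mean}.

Given $x\in\LE$ and $\eps>0$, the process $X^\eps$ starts at $X^\eps_0=x$ and evolves as follows.
\begin{itemize}
\item[(i)] For $n\ge0$ and $t\in[n\eps,(n+1)\eps)$, we have $X^\eps_t=\cS_{t-n\eps}X^\eps_{n\eps}$.
\item[(ii)] For $n\ge1$, the conditional law of $X^\eps_{n\eps}$, given the past, is $\mathbf{Q}(X^\eps_{n\eps-},\cdot)$.
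\end{itemize}
Our aim is to prove the following statement, which is Theorem~1 of \cite{KO}.

\begin{theorem}\label{T1}
Let $x\in\LE$, and let $X$ be the solution of \eqref{MP} with $X_0=x$. Then $X^\eps$ converges to $X$ in distribution in $D([0,\infty);\LT)$ as $\eps\to0$.
\end{theorem}

\subsection{Outline}

Section~\ref{S2} introduces the harmonic test functions. Section~\ref{S3} contains a first moment bound and the variance bound for $X^\eps$. Tightness is deduced in Section~\ref{S4}, and the limit is identified in Section~\ref{S5}.

\section{The harmonic measure $Q$}\label{S2}

\subsection{Test functions}

Call $h:[0,\infty)^2\to\mathbb{C}$ \emph{admissible} if $|h|\le1$, its gradient is bounded, and it extends to a harmonic function on a neighborhood of $[0,\infty)^2$. A \emph{test function} is a finite product
\[
f(z)=\prod_{k\in G}h_k(z(k)),\qquad z\in\LT,
\]
where $G\subset S$ is finite and each $h_k$ is admissible. The derivative of $f$ along the migration flow is the continuous function
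\[
\cL f(z):=\sum_{k\in G}\sum_{j=1,2}(\cA z_j)(k)\,\frac{\partial f}{\partial z_j(k)}(z).
\]
Since $G$ is finite, the partial derivatives are bounded and $\|\cA z\|\le\lambda\|z\|$, there is a constant $c_f<\infty$ such that
\begin{equation}\label{E:lip}
|f(z)-f(z')|\le c_f\|z-z'\|\quad\text{and}\quad|\cL f(z)|\le c_f\|z\|\qquad\text{for }z,z'\in\LT.
\end{equation}

The next lemma contains all that we need to know about $Q$.

\begin{lemma}\label{L:mean}
Let $z\in\LT$, and let $Z$ have law $\mathbf{Q}(z,\cdot)$. Then $\E[Z_j(k)]\le z_j(k)$ for all $j$ and $k$; in particular, $Z\in\LE$ almost surely. Moreover, $\E[f(Z)]=f(z)$ for every test function $f$.
\end{lemma}

\begin{proof}
Start $B$ at $z(k)$. The coordinates of $B_{t\wedge\zeta}$ are nonnegative martingales, so Fatou's lemma gives the inequality. If $h$ is admissible, then $h(B_{t\wedge\zeta})$ is a bounded martingale, so $\E[h(Z(k))]=h(z(k))$. Now use the independence of the sites.
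\end{proof}

\subsection{Two examples}

Identify $w=(w_1,w_2)$ with the complex number $w_1+iw_2$. For $\theta\ge0$, we have $w\diamond(\theta,0)=-\theta(1-i)w$, and $w\diamond(0,\theta)$ is the complex conjugate of this number. Both have real part $-\theta(w_1+w_2)$. Hence $w\mapsto e^{w\diamond v}$ is admissible for every $v\in E$. It follows that, for $y\in\LF$,
\begin{equation}\label{E:H}
f=H(\cdot,y)\quad\text{is a test function with}\quad \cL f(z)=\lb\cA z,y\rb\,H(z,y).
\end{equation}
The second example is the key to tightness.

\begin{lemma}\label{L:phi}
The function
\[
\varphi(w):=\frac{w^2-i}{w^2+i},\qquad w\in[0,\infty)^2,
\]
is admissible and injective, and $|\varphi|=1$ on $E$.
\end{lemma}

\begin{proof}
We have $|w^2\pm i|^2=1+|w|^4\pm4w_1w_2$. Thus $\varphi$ is holomorphic near the closed quadrant and satisfies $|\varphi|\le1$ on it, with equality on $E$. Furthermore,
\[
|\varphi'(w)|=\frac{4|w|}{|w^2+i|^2}\le\frac{4|w|}{1+|w|^4}\le4 .
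\]
Finally, $\varphi$ is a M\"obius transformation of $w^2$, and $w\mapsto w^2$ is injective on the closed quadrant.
\end{proof}

\section{The approximating process $X^\eps$}\label{S3}

From now on, $x\in\LE$ is fixed. Martingales and stopping times for $X^\eps$ refer to its natural filtration $(\cF_t)$, which is constant on each interval $[n\eps,(n+1)\eps)$.

\subsection{First moments}

\begin{lemma}\label{L:first}
Let $T>0$ and $C_T:=e^{\lambda T}\|\cS_Tx\|$. For all $\eps>0$ and all stopping times $\sigma\le T$,
\begin{equation}\label{E:first}
\E[\|X^\eps_\sigma\|]\le C_T\qquad\text{and}\qquad
\E[\dist(X^\eps_\sigma,\LE)]\le C_T(e^{\lambda\eps}-1).
\end{equation}
Moreover, the family of all these random variables $X^\eps_\sigma$ is tight in $\LT$.
\end{lemma}

\begin{proof}
For $G\subset S$, consider $\|\one_G\,\cS_{T-t}X^\eps_t\|$, $t\in[0,T]$. This process is constant on each interval $[n\eps,(n+1)\eps)$, and it is a linear combination of the coordinates of $X^\eps_t$ with nonnegative coefficients. By Lemma~\ref{L:mean}, it is therefore a supermartingale. Using \eqref{E:pos} and optional stopping, we get
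\begin{equation}\label{E:tail}
\E[\|\one_GX^\eps_\sigma\|]\le e^{\lambda T}\,\E[\|\one_G\,\cS_{T-\sigma}X^\eps_\sigma\|]\le e^{\lambda T}\|\one_G\,\cS_Tx\|.
\end{equation}
The choice $G=S$ gives the first bound in \eqref{E:first}. For the second, put $r:=\sigma-\eps\lfloor\sigma/\eps\rfloor\in[0,\eps)$. Then $\cS_{-r}X^\eps_\sigma=X^\eps_{\sigma-r}\in\LE$, and by \eqref{E:flow} this point lies within distance $(e^{\lambda\eps}-1)\|X^\eps_\sigma\|$ of $X^\eps_\sigma$.

For tightness, choose sets $S=G_0\supset G_1\supset\cdots$ with finite complements such that $\|\one_{G_m}\cS_Tx\|\le2^{-m}$ for $m\ge1$. Let $\Psi(z):=\sum_{m\ge0}\|\one_{G_m}z\|$. The set $\{\Psi\le K\}\subset\LT$ is closed and bounded, and $\|\one_{G_m}z\|\le K/m$ on it for all $m\ge1$. Hence it is compact. By \eqref{E:tail}, we have $\E[\Psi(X^\eps_\sigma)]\le C_T+e^{\lambda T}$, and Markov's inequality completes the proof.
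\end{proof}

\subsection{The variance bound}

Let $f$ be a test function, let $\delta\ge0$, and let $\sigma$ be a stopping time with $\sigma+\delta\le T$. Applying \eqref{E:lip} and \eqref{E:first} at the stopping times $\sigma+r$, $r\in[0,\delta]$, we obtain
\begin{equation}\label{E:drift}
\E\biggl[\int_\sigma^{\sigma+\delta}|\cL f(X^\eps_s)|\,ds\biggr]\le c_fC_T\delta .
\end{equation}

\begin{lemma}\label{L:var}
For every test function $f$, the process
\[
M^{\eps,f}_t:=f(X^\eps_t)-f(x)-\int_0^t\cL f(X^\eps_s)\,ds,\qquad t\ge0,
\]
is a martingale. For $\sigma$, $\delta$ and $T$ as above,
\begin{equation}\label{E:var}
\E\bigl[|M^{\eps,f}_{\sigma+\delta}-M^{\eps,f}_\sigma|^2\bigr]\le\E\bigl[1-|f(X^\eps_\sigma)|^2\bigr]+2c_fC_T\delta .
\end{equation}
\end{lemma}

\begin{proof}
Write $f_t:=f(X^\eps_t)$ and $\Delta_n:=f_{n\eps}-f_{n\eps-}$. Between the times $n\eps$, the derivative of $f_t$ is $\cL f(X^\eps_t)$. Hence $M^{\eps,f}_t=\sum_{1\le n\le t/\eps}\Delta_n$. The $\Delta_n$ are bounded, and Lemma~\ref{L:mean} gives $\E[\Delta_n\mid\cF_{(n-1)\eps}]=0$. Thus $M^{\eps,f}$ is a martingale. Since $f_{n\eps-}$ is $\cF_{(n-1)\eps}$-measurable, we also have
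\[
\E\bigl[|\Delta_n|^2\bigm|\cF_{(n-1)\eps}\bigr]=\E\bigl[|f_{n\eps}|^2-|f_{n\eps-}|^2\bigm|\cF_{(n-1)\eps}\bigr].
\]
The event $\{\sigma<n\eps\le\sigma+\delta\}$ belongs to $\cF_{(n-1)\eps}$. By orthogonality of martingale differences, the left-hand side of \eqref{E:var} therefore equals
\[
\E\biggl[\sum_{n:\,\sigma<n\eps\le\sigma+\delta}\bigl(|f_{n\eps}|^2-|f_{n\eps-}|^2\bigr)\biggr]
=\E\biggl[|f_{\sigma+\delta}|^2-|f_\sigma|^2-2\operatorname{Re}\int_\sigma^{\sigma+\delta}\overline{f_s}\,\cL f(X^\eps_s)\,ds\biggr].
\]
Here we have written the sum of the jumps of $|f_t|^2$ as its total increment minus the integral of its derivative. The claim follows from $|f|\le1$ and \eqref{E:drift}.
\end{proof}

\section{Tightness}\label{S4}

We use Aldous's criterion \cite{Al} in the following form (combine \cite[Theorem 16.11]{Ka} with \cite[Corollary 3.7.4]{EK}). A sequence of c\`adl\`ag processes $\xi^n$ with values in a complete separable metric space $(L,\rho)$ is relatively compact in distribution in $D([0,\infty);L)$ if both of the following hold.
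\begin{itemize}
\item[(a)] For each $t\ge0$, the sequence $(\xi^n_t)_n$ is tight in $L$.
\item[(b)] We have $\rho(\xi^n_{\sigma_n},\xi^n_{\sigma_n+\delta_n})\to0$ in probability whenever $\sigma_n$ is a stopping time of $\xi^n$, the $\sigma_n$ are uniformly bounded, and the $\delta_n$ are positive numbers tending to $0$.
\end{itemize}

\begin{proposition}\label{P:tight}
If $\eps_n\to0$, then $(X^{\eps_n})_n$ is relatively compact in distribution in $D([0,\infty);\LT)$.
\end{proposition}

\begin{proof}
Condition (a) is contained in Lemma~\ref{L:first}. To check (b), choose $T$ such that $\sigma_n+\delta_n\le T$ for all $n$, and write
\[
U_n:=X^{\eps_n}_{\sigma_n},\qquad V_n:=X^{\eps_n}_{\sigma_n+\delta_n}.
\]
Fix $k\in S$ and take $f(z):=\varphi(z(k))$. By Lemma~\ref{L:phi}, this is a test function with $|f|=1$ on $\LE$. Hence \eqref{E:lip} gives $1-|f(z)|^2\le2c_f\dist(z,\LE)$ for all $z\in\LT$. Combining this with \eqref{E:first}, \eqref{E:drift} and \eqref{E:var}, we get
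\begin{equation}\label{E:inc}
\E\bigl[|\varphi(V_n(k))-\varphi(U_n(k))|\bigr]\le\bigl(2c_fC_T(e^{\lambda\eps_n}-1+\delta_n)\bigr)^{1/2}+c_fC_T\delta_n\longrightarrow0 .
\end{equation}

By Lemma~\ref{L:first}, the pairs $(U_n,V_n)$ are tight in $\LT\times\LT$. Let $(U,V)$ be any limit point in distribution. Since $\varphi$ is bounded and continuous, \eqref{E:inc} shows that almost surely $\varphi(U(k))=\varphi(V(k))$ for all $k\in S$. Since $\varphi$ is injective, $U=V$ almost surely. As this holds for every limit point, $\|V_n-U_n\|\to0$ in probability.
\end{proof}

\section{The martingale problem}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\eps_n\to0$ be a sequence along which $X^{\eps_n}$ converges in distribution to some process $\tilde X$. We show that $\tilde X$ solves \eqref{MP}. By Skorohod's representation theorem, we may assume that the convergence holds almost surely in $D([0,\infty);\LT)$. Then $\tilde X_0=x$. Almost surely, the paths $X^{\eps_n}$ are uniformly bounded on compact time intervals and converge to $\tilde X$ at all of its continuity points. Let $J$ be the set of times $t>0$ at which $\tilde X$ is almost surely continuous. The complement of $J$ in $[0,\infty)$ is countable \cite[Lemma 3.7.7]{EK}.

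By \eqref{E:first} and Fatou's lemma, $\tilde X_t\in\LE$ almost surely for each $t\in J$. Since $\LE$ is closed and $\tilde X$ is c\`adl\`ag, the paths of $\tilde X$ lie in $D([0,\infty);\LE)$.

Now fix $y\in\LF$, let $f:=H(\cdot,y)$, and put
\[
M_t:=f(\tilde X_t)-f(x)-\int_0^t\cL f(\tilde X_s)\,ds .
\]
By \eqref{E:H}, this is the process in \eqref{MP}, with $\tilde X$ in place of $X$. The function $\cL f$ is continuous and bounded on bounded sets, so dominated convergence in the time integral gives $M^{\eps_n,f}_t\to M_t$ almost surely for $t\in J$. On the other hand, \eqref{E:var} with $\sigma=0$ and $\delta=t$ yields
\[
\E\bigl[|M^{\eps_n,f}_t|^2\bigr]\le1+2c_fC_TT\qquad\text{for all }n\text{ and all }t\le T.
\]
Hence the convergence also holds in $L^1$, and by Fatou's lemma $M_t$ obeys the same $L^2$-bound for $t\in J\cap[0,T]$. Since each $M^{\eps_n,f}$ is a martingale, we conclude that
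\[
\E\bigl[(M_t-M_s)\,\Phi(\tilde X_{s_1},\dots,\tilde X_{s_m})\bigr]=0
\]
for all bounded continuous $\Phi$ and all $s_1\le\dots\le s_m\le s\le t$ in $J$. Approximating arbitrary times from the right by times in $J$, and using right continuity and the $L^2$-bound, we see that every $M_t$ is integrable and that the identity holds for all $0\le s_1\le\dots\le s_m\le s\le t$. Thus $M$ is a martingale, and $\tilde X$ solves \eqref{MP}.

By the uniqueness in Theorem~\ref{T0}, every limit point $\tilde X$ has the law of $X$. Together with Proposition~\ref{P:tight}, this proves the theorem.
\end{proof}

\end{document}
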